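\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Vh}{V_{\mathrm{har}}}
\newcommand{\Xh}{X_{\mathrm{har}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{A short proof of the time regularity of the Helmholtz-Weyl
decomposition on a moving domain}
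\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kanno, Okabe and Ushikoshi on the
time dependence of the Helmholtz-Weyl decomposition in a moving bounded
domain of $\R^3$. When the harmonic part is pulled back as a $1$-form and the
vector potential as a $2$-form, the decomposition becomes the inverse of a
smooth family of first order operators between fixed Banach spaces. This
gives all orders of time regularity at once, with no condition on the
topology of the domain. We also derive their existence theorem for time
periodic Navier-Stokes flows with non-zero fluxes.
\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded smooth domain of $\R^3$. The Helmholtz-Weyl
decomposition splits a divergence free field $b$ on $\Omega$ as
\[
 b=h+\rot w .
\]
Here $h$ has neither divergence nor rotation and is normal to the boundary,
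while $w$ is divergence free and tangent to the boundary. The decomposition
goes back to Weyl \cite{Weyl}. For its theory in Sobolev spaces we refer to
Foia\c{s} and Temam \cite{FT} and to Kozono and Yanagisawa \cite{KY}.

If the domain moves, there is one decomposition at each instant,
\begin{equation}\label{eq;dec}
 b(t)=h(t)+\rot w(t)\quad\text{in }\Omega(t),
\end{equation}
and one asks whether $h$ and $w$ are as regular in $t$ as $b$. Kanno, Okabe
and Ushikoshi \cite[Theorem 2.1]{KOU} proved that they are. After transport
to a fixed domain $\tO$, if $b$ is continuous or $C^1$ with values in $H^1$,
then so is $(h,w)$ with values in $H^1\times H^2$. The purpose of this paper
is to simplify the proof of that theorem.

The proof in \cite{KOU} builds on the method of Fujiwara and Ozawa
\cite{FO}. It differentiates a basis of the harmonic fields, establishes
locally uniform Agmon-Douglis-Nirenberg estimates for a second order system
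satisfied by $w$, and obtains continuity from two compactness arguments. The
existence and the continuity of the derivative are then proved separately.
These last steps use the observation \cite[Lemma 4.7]{KOU} that the space of
vector potentials is preserved by the change of variables, which is shown
there by cutting the domain and computing fluxes through the cuts.

Another classical approach to domain perturbation is to pull back a
variational formulation and apply the implicit function theorem; see Henrot
and Pierre \cite[Chapter 5]{HP}. The work of this kind closest to ours is by
Robin and Roussel \cite{RR}. Using the pull-backs of $1$-forms and $2$-forms,
they differentiated the tangential harmonic field of a toroidal domain, and a
vector potential of it, in the variational spaces. Roussel \cite{Roussel}
reached stronger norms for the harmonic field by additional elliptic
estimates.

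We use the same two pull-backs and the linear case of the same principle, but
we apply them to the first order equation \eqref{eq;dec} itself. What makes
this possible is the choice of spaces. We look for $h$ among all fields
orthogonal to the \emph{range} of $\rot$, and for $w$ among all fields
orthogonal to the \emph{kernel} of $\rot$. Such complements are familiar from
the theory of Hilbert complexes \cite{AFW}. The two pull-backs are dual to
each other and are intertwined by $\rot$, so they carry these two spaces onto
spaces which do not depend on $t$. Equation \eqref{eq;dec} then becomes an
equation for the operator
\[
 A(t)(g,z)=M(t)^{-1}g+\rot\bigl(M(t)z\bigr),
\]
where $M$ is a smooth matrix function. This operator is visibly smooth in
$t$, and the decomposition on the single domain $\Omega(t)$ shows that it is
bijective. Hence $A(t)^{-1}$ is smooth in $t$, and the theorem follows. No
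uniform elliptic estimate, compactness argument, cut, or basis of harmonic
fields is needed.
\medskip

The theorem was motivated by the time periodic problem
\begin{equation}\tag{N-S}
 \begin{cases}
 \pt_t v-\Delta v+v\cdot\nabla v+\nabla\pi=f,\quad \Div v=0
   &\text{in }\Omega(t),\\
 v=\beta&\text{on }\pt\Omega(t).
 \end{cases}
\end{equation}
Miyakawa and Teramoto \cite{MT} solved it for small $\beta$, using the
transformation of Inoue and Wakimoto \cite{IW}. On a fixed domain only the
harmonic part of an extension of $\beta$ has to be small, as was shown by
Kozono and Yanagisawa \cite{KY2} for stationary flows and by Okabe
\cite{Okabe} for periodic ones. The corresponding result for moving domains
is \cite[Theorem 2.3]{KOU}. We include a proof of it, which follows the same
plan but works in the original variables.

The results are stated in Section 2. Section 3 contains two standard lemmas.
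The theorem on the decomposition is proved in Section 4, and the periodic
solutions are constructed in Section 5.

\section{Main results}
\subsection{Notations and setting}
\begin{assumption}
$\tO\subset\R^3$ is a bounded domain with $C^\infty$ boundary, and
$(y,t)\mapsto\psi_t(y)$ is a $C^\infty$ map from $\overline{\tO}\times\R$ to
$\R^3$. Each $\psi_t$ is an orientation preserving diffeomorphism of
$\overline{\tO}$ onto $\overline{\Omega(t)}$, where $\Omega(t)=\psi_t(\tO)$.
\end{assumption}

We write $F=D_y\psi_t$ and $J=\det F>0$. A vector field $u$ and a scalar
function $p$ on $\Omega(t)$ are transported to $\tO$ by
\[
 \widetilde u=F^{-1}(u\circ\psi_t),\qquad \widetilde p=p\circ\psi_t .
\]

\begin{remark}
With $\psi_t=\phi^{-1}(\cdot,t)$, these are the transforms of \cite{KOU}. That
paper assumes in addition that $J$ depends on $t$ only, and imposes
conditions on the boundary components and on a system of cuts of $\Omega(t)$.
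\end{remark}

We denote by $(\cdot,\cdot)$ the $L^2$ inner product, by $\perp$ the
corresponding orthogonality, by $\|\cdot\|_r$ the $L^r$ norm, and by $\nu$
the outer unit normal. The closures in $L^2$ and $H^1$ of the space
$C^\infty_{0,\sigma}$ of divergence free test fields are $L^2_\sigma$ and
$H^1_{0,\sigma}$.

\subsection{Domain dependence of the Helmholtz-Weyl decomposition}
For a bounded domain $\Omega\subset\R^3$ with $C^\infty$ boundary, put
\begin{align*}
 \Vh(\Omega)&=\{h\in C^\infty(\overline\Omega)\,;\,
   \Div h=0,\ \rot h=0,\ h\times\nu|_{\pt\Omega}=0\},\\
 \Xh(\Omega)&=\{h\in C^\infty(\overline\Omega)\,;\,
   \Div h=0,\ \rot h=0,\ h\cdot\nu|_{\pt\Omega}=0\},\\
 Z(\Omega)&=\{w\in H^2(\Omega)\,;\,
   \Div w=0,\ w\cdot\nu|_{\pt\Omega}=0,\ w\perp\Xh(\Omega)\}.
\end{align*}
The last space is written $Z^2_\sigma(\Omega)\cap H^2(\Omega)$ in \cite{KOU}.
The objects we study are defined by the following known result on one fixed
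domain.

\begin{proposition}[{Kozono and Yanagisawa \cite[Theorems 2.1 and 2.4]{KY}}]
\label{prop;KY}
Each $f\in H^1(\Omega)$ can be written in exactly one way as
\[
 f=h+\rot w+\nabla p,\qquad
 h\in\Vh(\Omega),\quad w\in Z(\Omega),\quad p\in H^2(\Omega)\cap H^1_0(\Omega).
\]
If $\Div f=0$, then $p=0$.
\end{proposition}

The cases $I=[0,T]$ and $m=0,1$ of the next two statements contain
Theorem 2.1 and Corollary 2.2 of \cite{KOU}.

\begin{theorem}\label{thm;main}
Let the Assumption hold, let $I$ be an interval, and let
$m\in\{0,1,2,\dots,\infty\}$. For $t\in I$ let $b(t)\in H^1(\Omega(t))$ be
divergence free, and let $b(t)=h(t)+\rot w(t)$ with $h(t)\in\Vh(\Omega(t))$
and $w(t)\in Z(\Omega(t))$. If $\widetilde b\in C^m(I;H^1(\tO))$, then
\[
 \widetilde h\in C^m(I;H^1(\tO))\quad\text{and}\quad
 \widetilde w\in C^m(I;H^2(\tO)).
\]
\end{theorem}

\begin{corollary}\label{cor;main}
With $\Omega(t)$, $I$ and $m$ as above, let
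$f(t)=h(t)+\rot w(t)+\nabla p(t)$ be the decomposition of
$f(t)\in H^1(\Omega(t))$. If $\widetilde f\in C^m(I;H^1(\tO))$, then
\[
 \widetilde h\in C^m(I;H^1(\tO)),\quad
 \widetilde w\in C^m(I;H^2(\tO)),\quad
 \widetilde p\in C^m(I;H^2(\tO)\cap H^1_0(\tO)).
\]
\end{corollary}

\subsection{Existence of time periodic solutions}
Let $Q_T=\bigcup_{0<t<T}\Omega(t)\times\{t\}$ and $f\in L^2(Q_T)$. Given a
divergence free extension $b$ of $\beta$ with
$\widetilde b\in C^1([0,T];H^1(\tO))$, we look for a solution of (N-S) in the
form $v=u+b$. For $u,\vphi\in H^1_{0,\sigma}(\Omega(t))$ put
\begin{align*}
 \langle\mathcal F(t),\vphi\rangle
  &=(f-\pt_tb-b\cdot\nabla b,\vphi)-(\nabla b,\nabla\vphi),\\
 \Lambda_t(u;\vphi)&=\langle\mathcal F(t),\vphi\rangle-(\nabla u,\nabla\vphi)
  -(b\cdot\nabla u+u\cdot\nabla b+u\cdot\nabla u,\vphi),
\end{align*}
with integrals over $\Omega(t)$. For fields on the moving domain, $\pt_t$ is
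taken at fixed $x$. We abbreviate $\widehat u=J\widetilde u$.

\begin{definition}\label{def;weak}
A field $u$ on $Q_T$ is a weak solution with initial value
$a\in L^2_\sigma(\Omega(0))$ if
$\widehat u\in L^\infty(0,T;L^2_\sigma(\tO))\cap L^2(0,T;H^1_{0,\sigma}(\tO))$
and
\begin{equation}\label{eq;weak}
 (a,\Psi(0))+\int_0^T\bigl\{(u,\pt_t\Psi)+\Lambda_t(u;\Psi)\bigr\}\,dt=0
\end{equation}
whenever $\widehat\Psi\in C^1_0([0,T);H^1_{0,\sigma}(\tO))$.
\end{definition}

\begin{remark}
For $J=J(t)$ this is the weak form of the system (N-S$^*$) of \cite{KOU},
written in the variable $x$. On $\tO$, the derivative $\pt_t\Psi$ acquires a
term due to the motion of the domain. That term appears in the equations and
in the Galerkin scheme of \cite{KOU}, although it is left out of the display
in their Definition 2.1.
\end{remark}

Let $\Gamma_0(t),\dots,\Gamma_K(t)$ be the components of $\pt\Omega(t)$, with
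$\Gamma_0(t)$ the outer one. Let $q_\ell(t)$ be the harmonic function equal
to $1$ on $\Gamma_\ell(t)$ and to $0$ on the other components. Then
$\nabla q_1(t),\dots,\nabla q_K(t)$ is a basis of $\Vh(\Omega(t))$; see
\cite{KY}. Choose an $L^2$-orthonormal basis
$\eta_k(t)=\sum_\ell\alpha_{k\ell}(t)\nabla q_\ell(t)$ and put
\[
 h_\beta(t)=\sum_{k,\ell=1}^K\alpha_{k\ell}(t)
 \Bigl(\int_{\Gamma_\ell(t)}\beta(t)\cdot\nu\,dS\Bigr)\eta_k(t).
\]
Let $C_s=3^{-1/2}2^{2/3}\pi^{-2/3}$ be the best constant in
$\|u\|_6\le C_s\|\nabla u\|_2$ for $u\in H^1_0$.

\begin{theorem}[{cf.\ \cite[Theorem 2.3]{KOU}}]\label{thm;periodic}
Let the Assumption hold, and let $\psi_t$, $f$ and $\beta$ have period $T>0$.
Suppose that $f\in L^2(Q_T)$, $\widetilde\beta\in C^1(\R;H^{1/2}(\pt\tO))$,
$\int_{\pt\Omega(t)}\beta(t)\cdot\nu\,dS=0$ for all $t$, and
\begin{equation}\label{eq;small}
 \sup_{0\le t\le T}\|h_\beta(t)\|_{L^3(\Omega(t))}<1/C_s .
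\end{equation}
Then $\beta$ has a $T$-periodic divergence free extension $b$ with
$\widetilde b\in C^1(\R;H^1(\tO))$, and for some
$a\in L^2_\sigma(\Omega(0))$ there is a weak solution $u$ with initial value
$a$ such that $\widehat u:[0,T]\to L^2_\sigma(\tO)$ is weakly continuous and
$u(0)=u(T)=a$.
\end{theorem}

\section{Preliminaries}
\subsection{Two pull-backs by the diffeomorphism}
A vector field $u$ on $\Omega(t)$ can be pulled back as a $1$-form or as a
$2$-form. This gives the covariant and the contravariant Piola transforms
\[
 \cC_tu=F^{\top}(u\circ\psi_t),\qquad
 \cP_tu=JF^{-1}(u\circ\psi_t)=\widehat u .
\]
Both are isomorphisms of $H^k(\Omega(t))$ onto $H^k(\tO)$ for $k=0,1,2$, and
bijections between the fields which are smooth up to the boundary. They are
related by
\begin{equation}\label{eq;M}
 \cC_t=M(t)\cP_t,\qquad M=J^{-1}F^{\top}F .
\end{equation}
The following identities are classical; see, for instance,
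\cite[Section 2]{LPZ}.

\begin{lemma}\label{lem;piola}
For vector fields $u,v$ and a function $q$ on $\Omega(t)$,
\begin{align}
 (\cP_tu,\cC_tv)&=(u,v)&&(u,v\in L^2),\label{eq;dual}\\
 \rot\cC_tu&=\cP_t\rot u&&(u\in H^1),\label{eq;rot}\\
 \nabla\widetilde q=\cC_t\nabla q,\qquad
 \Div\cP_tu&=J\,(\Div u)\circ\psi_t&&(q,u\in H^1).\label{eq;div}
\end{align}
\end{lemma}

\begin{proof}
Since $\cP_tu\cdot\cC_tv=J\,(u\cdot v)\circ\psi_t$, a change of variables
gives \eqref{eq;dual}. By the chain rule,
\[
 D(\cC_tu)=F^\top\bigl((Du)\circ\psi_t\bigr)F
   +\sum_k(u^k\circ\psi_t)\,D^2\psi_t^k ,
\]
and the last sum is a symmetric matrix. For any field $v$ and
$\xi,\eta\in\R^3$ we have $\det(\rot v,\xi,\eta)=\eta\cdot(Dv-Dv^\top)\xi$.
Hence
\[
 \det(\rot\cC_tu,\xi,\eta)=\det\bigl((\rot u)\circ\psi_t,F\xi,F\eta\bigr)
 =\det(\cP_t\rot u,\xi,\eta),
\]
which is \eqref{eq;rot}. The first identity in \eqref{eq;div} is the chain
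rule. The second follows from it by taking $v=\nabla q$ with
$q\in C_0^\infty(\Omega(t))$ in \eqref{eq;dual}.
\end{proof}

\subsection{Smooth families of operators}
\begin{lemma}\label{lem;inv}
\begin{itemize}
\item[(i)] Multiplication by a matrix function
$B\in C^\infty(\overline{\tO}\times\R)$ defines a $C^\infty$ map from $\R$ to
$\mathcal L(H^k(\tO))$, for $k=0,1,2$.
\item[(ii)] Let $X,Y$ be Banach spaces and $A\in C^\infty(\R;\mathcal L(X,Y))$.
If every $A(t)$ is bijective, then $A^{-1}\in C^\infty(\R;\mathcal L(Y,X))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $t\mapsto B(\cdot,t)$ is smooth into $C^k(\overline{\tO})$, and
$\|Bu\|_{H^k}\le C\|B\|_{C^k}\|u\|_{H^k}$.

(ii) Each $A(t)^{-1}$ is bounded by the open mapping theorem, and it depends
continuously on $t$ by the Neumann series. The identity
\[
 A(t)^{-1}-A(s)^{-1}=-A(t)^{-1}\bigl(A(t)-A(s)\bigr)A(s)^{-1}
\]
gives $(A^{-1})'=-A^{-1}A'A^{-1}$, and we conclude by induction.
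\end{proof}

The three transforms $\widetilde u(t)$, $\cP_tu(t)$ and $\cC_tu(t)$ of a family
$u(t)$ differ by smooth invertible matrix factors. By (i), if one of them
belongs to $C^m(I;H^k(\tO))$, then all three do.

\section{Time dependence of the Helmholtz-Weyl decomposition}
\subsection{Two spaces determined by the rotation}
For a bounded smooth domain $\Omega$, let
\[
 \cN(\Omega)=\{v\in C^\infty(\overline\Omega)\,;\,\rot v=0\},\qquad
 \cR(\Omega)=\{\rot v\,;\,v\in C^\infty(\overline\Omega)\},
\]
and put
\[
 G(\Omega)=\{g\in H^1(\Omega)\,;\,g\perp\cR(\Omega)\}.
\]

\begin{lemma}\label{lem;fixed}
\begin{itemize}
\item[(i)] $Z(\Omega)=\{w\in H^2(\Omega)\,;\,w\perp\cN(\Omega)\}$.
\item[(ii)] $\Vh(\Omega)\subset G(\Omega)$, and the map
$S_\Omega(g,w)=g+\rot w$ is a bijection of $G(\Omega)\times Z(\Omega)$ onto
$H^1(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $v\in\cN(\Omega)$, the Neumann problem $\Delta q=\Div v$,
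$\pt_\nu q=v\cdot\nu$ has a solution $q\in C^\infty(\overline\Omega)$, and
$v-\nabla q\in\Xh(\Omega)$. Thus
$\cN(\Omega)=\nabla C^\infty(\overline\Omega)+\Xh(\Omega)$. It remains to note
that $w\perp\nabla C^\infty(\overline\Omega)$ if and only if $\Div w=0$ and
$w\cdot\nu=0$.

(ii) For $h\in\Vh(\Omega)$, $p\in H^2(\Omega)\cap H^1_0(\Omega)$ and
$v\in C^\infty(\overline\Omega)$, integration by parts gives
\[
 (h+\nabla p,\rot v)=(\rot h,v)+\int_{\pt\Omega}(h\times\nu)\cdot v\,dS
 -(p,\Div\rot v)=0 .
\]
So $h+\nabla p\in G(\Omega)$, and $S_\Omega$ is onto by
Proposition \ref{prop;KY}. Suppose that $S_\Omega(g,w)=0$. Smooth fields are
dense in $H^2(\Omega)$, so $g\perp\rot w$, and therefore $g=\rot w=0$. The
uniqueness in Proposition \ref{prop;KY} gives $w=0$.
\end{proof}

\begin{lemma}\label{lem;inv spaces}
$\cC_tG(\Omega(t))=G(\tO)$ and $\cP_tZ(\Omega(t))=Z(\tO)$ for every $t$.
\end{lemma}

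\begin{proof}
By \eqref{eq;rot}, $\cP_t\cR(\Omega(t))=\cR(\tO)$ and
$\cC_t\cN(\Omega(t))=\cN(\tO)$. Hence, by \eqref{eq;dual},
\[
 g\perp\cR(\Omega(t))\iff\cC_tg\perp\cR(\tO),\qquad
 w\perp\cN(\Omega(t))\iff\cP_tw\perp\cN(\tO).
\]
Now use the definition of $G$ and Lemma \ref{lem;fixed} (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm;main}}
The space $X=G(\tO)\times Z(\tO)$ is a closed subspace of
$H^1(\tO)\times H^2(\tO)$, and it does not depend on $t$. Define
$A(t):X\to H^1(\tO)$ by
\[
 A(t)(g,z)=\cP_t\,S_{\Omega(t)}\bigl(\cC_t^{-1}g,\cP_t^{-1}z\bigr).
\]
By Lemmas \ref{lem;fixed} and \ref{lem;inv spaces}, $A(t)$ is a composition of
bijections. By \eqref{eq;M} and \eqref{eq;rot},
\[
 A(t)(g,z)=M(t)^{-1}g+\rot\bigl(M(t)z\bigr).
\]
Lemma \ref{lem;inv} therefore shows first that
$A\in C^\infty(\R;\mathcal L(X,H^1(\tO)))$, and then that
$A^{-1}\in C^\infty(\R;\mathcal L(H^1(\tO),X))$. Since $h(t)\in G(\Omega(t))$
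and $S_{\Omega(t)}(h(t),w(t))=b(t)$, we have
\begin{equation}\label{eq;formula}
 \bigl(\cC_th(t),\cP_tw(t)\bigr)=A(t)^{-1}\cP_tb(t).
\end{equation}
The right hand side belongs to $C^m(I;X)$. Thus
$\widetilde h\in C^m(I;H^1(\tO))$ and $\widetilde w\in C^m(I;H^2(\tO))$.
\qed

\subsection{Proof of Corollary \ref{cor;main}}
Define $L(t):H^2(\tO)\cap H^1_0(\tO)\to L^2(\tO)$ by
$L(t)\widetilde q=\Div(M(t)^{-1}\nabla\widetilde q)$. By \eqref{eq;M} and
\eqref{eq;div}, $L(t)\widetilde q=J\,(\Delta q)\circ\psi_t$. So $L(t)$ is
bijective, because $\Delta:H^2\cap H^1_0\to L^2$ is bijective on $\Omega(t)$.
The equation $\Delta p=\Div f$ reads
\[
 \widetilde p(t)=L(t)^{-1}\Div\cP_tf(t),
\]
and Lemma \ref{lem;inv} gives the assertion on $\widetilde p$. Since
$\cC_t\nabla p=\nabla\widetilde p$, Theorem \ref{thm;main} now applies to
$b=f-\nabla p$. \qed

\begin{remark}
\begin{itemize}
\item[(a)] As $\|A(t)^{-1}\|$ is continuous, \eqref{eq;formula} gives
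$\|h(t)\|_{H^1}+\|w(t)\|_{H^2}\le C\|b(t)\|_{H^1}$ with one constant for all
$t\in[0,T]$. This bound, which is a main step in \cite[Theorem 4.5]{KOU},
is here a consequence.
\item[(b)] By \cite{KY}, Proposition \ref{prop;KY} also holds with $W^{1,r}$,
$W^{2,r}$, $W^{1,r}_0$ in place of $H^1$, $H^2$, $H^1_0$, for $1<r<\infty$. So
do Theorem \ref{thm;main} and Corollary \ref{cor;main}. The only step to be
changed is the deduction of $g=0$ from $g+\rot w=0$ in Lemma
\ref{lem;fixed}. Decompose an arbitrary smooth field as
$h'+\rot w'+\nabla p'$ with the dual exponent. By density, $(g,\rot w')=0$ and
$(\rot w,h'+\nabla p')=0$. Hence $g=-\rot w$ is orthogonal to every smooth
field.
\end{itemize}
\end{remark}

\section{Construction of time periodic solutions}
We now prove Theorem \ref{thm;periodic}. As in \cite{MT,Okabe,KOU}, the tools
are Galerkin approximation and Brouwer's theorem, together with Hopf's
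cut-off applied to the vector potential as in \cite{KY2}. For Hardy's
inequality and Bogovski\u{\i}'s operator we refer to
\cite[Chapters II and III]{Galdi}. Since $\psi_t$ is smooth and periodic, the
Sobolev norms of $u$ and $\widehat u$ are equivalent uniformly in $t$, and the
chain rule gives
\begin{equation}\label{eq;dt}
 \|\pt_tu(t)\|_{2}\le
 C\bigl(\|\pt_t\widehat u(t)\|_{2}+\|\widehat u(t)\|_{H^1}\bigr).
\end{equation}

\subsection{Extension of the boundary data}
\begin{lemma}\label{lem;ext}
There are $\delta>0$ and a $T$-periodic divergence free extension $b$ of
$\beta$ such that $\widetilde b\in C^1(\R;H^1(\tO))$ and
\[
 |(u\cdot\nabla u,b(t))|\le(1-\delta)\|\nabla u\|_2^2
 \quad\text{for all }t\in\R,\ u\in H^1_0(\Omega(t)).
\]
\end{lemma}

\begin{proof}
A right inverse of the trace, corrected by Bogovski\u{\i}'s operator, gives a
bounded linear map $E$ which extends fields in $H^{1/2}(\pt\tO)$ of total flux
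zero to divergence free fields in $H^1(\tO)$. Applying \eqref{eq;div} to any
$H^1$ extension of $\beta(t)$, we see that $\widehat\beta(t)$ has total flux
zero. So $b_0(t)=\cP_t^{-1}E\widehat\beta(t)$ is a divergence free extension of
$\beta(t)$. Write $b_0=h+\rot w$. By Theorem \ref{thm;main},
$\widetilde h\in C^1(\R;H^1(\tO))$ and $\widetilde w\in C^1(\R;H^2(\tO))$, and
both are periodic by uniqueness. Moreover $\rot w\perp\Vh(\Omega(t))$ and
$(b_0,\nabla q_\ell)=\int_{\Gamma_\ell(t)}\beta\cdot\nu\,dS$, so
$h=\sum_k(b_0,\eta_k)\eta_k=h_\beta$.

Let $d(y)=\operatorname{dist}(y,\pt\tO)$. Fix a smooth $\chi:\R\to[0,1]$ with
$\chi=1$ on $(-\infty,-2]$, $\chi=0$ on $[0,\infty)$ and $|\chi'|\le1$. For
small $\ep>0$ the function $\widetilde\theta=\chi(\ep\log(d/\ep))$ is smooth,
equals $1$ near $\pt\tO$, vanishes where $d\ge\ep$, and satisfies
$|\nabla\widetilde\theta|\le\ep/d$. Put
\[
 \theta=\widetilde\theta\circ\psi_t^{-1},\qquad b=h+\rot(\theta w).
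\]
This is a periodic divergence free extension of $\beta$, and
$\widehat b=\widehat h+\rot(\widetilde\theta\,\cC_tw)$ belongs to
$C^1(\R;H^1(\tO))$. By the inequalities of H\"older, Hardy and Sobolev,
\begin{align*}
 \bigl\||u|\,|\rot(\theta w)|\bigr\|_2
 &\le C\ep\|w\|_\infty\|(u\circ\psi_t)/d\|_{2}
   +|\operatorname{supp}\theta|^{1/6}\|\rot w\|_6\|u\|_6\\
 &\le C\ep^{1/6}\|\widetilde w(t)\|_{H^2}\|\nabla u\|_2 .
\end{align*}
Hence
$|(u\cdot\nabla u,b)|\le(C_s\|h_\beta(t)\|_3+C\ep^{1/6})\|\nabla u\|_2^2$ with
$C$ independent of $t$ and $\ep$. By \eqref{eq;small} it suffices to take
$\ep$ small.
\end{proof}

\subsection{Periodic Galerkin approximations}
Let $e_1,e_2,\dots\in C^\infty_{0,\sigma}(\tO)$ be an orthonormal basis of
$H^1_{0,\sigma}(\tO)$, and put $\vphi_k(t)=\cP_t^{-1}e_k$; such a basis is
also used in \cite{BFM}. For each $t$ these fields are divergence free,
linearly independent, and total in $L^2_\sigma(\Omega(t))$. We extend them by
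zero to a ball $B$ containing every $\overline{\Omega(t)}$. They are then
smooth on $B\times\R$ and $T$-periodic.

We seek $u_n=\sum_{k\le n}c_k(t)\vphi_k$ such that
\begin{equation}\label{eq;gal}
 (\pt_tu_n,\vphi_k)=\Lambda_t(u_n;\vphi_k),\qquad k=1,\dots,n.
\end{equation}
The Gram matrix of $\vphi_1,\dots,\vphi_n$ is smooth and invertible. So
\eqref{eq;gal} expresses $c'$ as a quadratic polynomial in $c$ with
coefficients in $L^2(0,T)$, and it has a unique local solution depending
continuously on $c(0)$.

By \eqref{eq;dt},
$|\langle\mathcal F(t),\vphi\rangle|\le\kappa(t)\|\nabla\vphi\|_2$, where
$\kappa=C(1+\|f\|_2)\in L^2(0,T)$. Multiply \eqref{eq;gal} by $c_k$ and sum.
Since $((b+u_n)\cdot\nabla u_n,u_n)=0$ and
$(u_n\cdot\nabla b,u_n)=-(u_n\cdot\nabla u_n,b)$, Lemma \ref{lem;ext} and
Young's inequality give
\begin{equation}\label{eq;energy}
 \frac{d}{dt}\|u_n\|_2^2+\delta\|\nabla u_n\|_2^2\le\delta^{-1}\kappa^2 .
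\end{equation}
Thus $u_n$ exists on $[0,T]$. By Poincar\'e's inequality in $B$, there is
$\gamma>0$ independent of $n$ such that
\[
 \|u_n(T)\|_2^2\le e^{-\gamma T}\|u_n(0)\|_2^2+\delta^{-1}\int_0^T\kappa^2\,dt .
\]
Define $\rho>0$ by $(1-e^{-\gamma T})\rho^2=\delta^{-1}\int_0^T\kappa^2\,dt$.
The continuous map $u_n(0)\mapsto u_n(T)$ sends the closed $L^2$ ball of radius
$\rho$ in the span of $\vphi_1(0),\dots,\vphi_n(0)$ into itself. By Brouwer's
theorem we may choose $u_n$ with $u_n(0)=u_n(T)$ in this ball. By
\eqref{eq;energy}, the sequence $u_n$ is bounded in
$L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1_0(B))$.

\subsection{Passage to the limit}
For fixed $k$ and $n\ge k$, the functions
\begin{equation}\label{eq;mode}
 \frac d{dt}(u_n,\vphi_k)=(u_n,\pt_t\vphi_k)+\Lambda_t(u_n;\vphi_k)
\end{equation}
are bounded in $L^2(0,T)$, since the quadratic term is at most
$\|\vphi_k\|_\infty\|u_n\|_2\|\nabla u_n\|_2$. By the Arzel\`a-Ascoli theorem,
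we may pass to a subsequence along which $(u_n,\vphi_k)$ converges uniformly
on $[0,T]$ for every $k$. Then, for every $t\in[0,T]$, $u_n(t)$ has a weak
limit $u(t)$ in $L^2_\sigma(\Omega(t))$. In particular $u(0)=u(T)=:a$.

The function $\widehat u$ is bounded in $L^2_\sigma(\tO)$, and
$(\widehat u(t),M(t)e_k)=(u(t),\vphi_k(t))$ is continuous in $t$. If $t_j\to t$,
any weak limit $z$ of $\widehat u(t_j)$ therefore satisfies
$(z-\widehat u(t),M(t)e_k)=0$ for all $k$. As $M(t)$ is positive definite,
$z=\widehat u(t)$. So $\widehat u$ is weakly continuous. The uniform bounds also
show that $\widehat u_n\rightharpoonup\widehat u$ in
$L^2(0,T;H^1_{0,\sigma}(\tO))$ and $u_n\rightharpoonup u$ in
$L^2(0,T;H^1_0(B))$.

The embedding $L^2(B)\subset H^{-1}(B)$ is compact, so $u_n(t)\to u(t)$ in
$H^{-1}(B)$ for every $t$. By dominated convergence,
\[
 \int_0^T\|u_n-u\|_2^2\,dt\le
 \|u_n-u\|_{L^2(0,T;H^{-1}(B))}\|u_n-u\|_{L^2(0,T;H^1_0(B))}\to0 .
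\]
Multiply \eqref{eq;mode} by $\lambda\in C^1_0([0,T))$, integrate by parts, and
let $n\to\infty$. The quadratic term converges because $u_n$ converges strongly
and $\nabla u_n$ weakly in $L^2$. We obtain \eqref{eq;weak} for
$\Psi=\lambda\vphi_k$, and hence for finite sums of such fields.

For a general test field $\Psi$, the partial sums of the expansion of
$\widehat\Psi$ in the basis $e_k$ converge in $C^1([0,T];H^1(\tO))$. The left
hand side of \eqref{eq;weak} is continuous in this norm, by \eqref{eq;dt} and
\[
 |\Lambda_t(u;\Psi)|\le C\bigl(\kappa(t)+\|\nabla u\|_2^2\bigr)\|\nabla\Psi\|_2 .
\]
So \eqref{eq;weak} holds for all test fields, and Theorem \ref{thm;periodic}
is proved. \qed

\end{document}
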